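\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\mf}{\mathfrak}
\newcommand{\step}[1]{\vskip.2cm $\bullet$ \emph{#1 step.}}

\begin{document}

\title[Irreducible $L_p$-representations of semisimple Lie groups]{Topologically irreducible $L_p$-representations of a semisimple Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

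\begin{abstract}
Let $G$ be a connected semisimple Lie group and let $p\in[1,+\infty)$, $p\neq 2$. We prove that every topologically irreducible isometric representation of $G$ on an $L_p$-space is isometrically equivalent to one induced from a unitary character of a finite index subgroup of a parabolic subgroup. For linear $G$, the inducing subgroup is itself parabolic. This removes the assumption of complete irreducibility from a theorem of Bekka, and extends it to $p=1$ and to non-linear groups. For linear groups of any rank, we obtain the full list of irreducible $L_p$-representations for all but finitely many $p$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected semisimple Lie group and $E\neq\{0\}$ a complex Banach space. An \emph{isometric representation} of $G$ on $E$ is a strongly continuous homomorphism $\pi$ from $G$ to the group of surjective linear isometries of $E$.

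\begin{definition}
(i) The representation $\pi$ is (topologically) \emph{irreducible} if $E$ has no closed invariant subspace other than $\{0\}$ and $E$. It is \emph{completely irreducible} if $\pi(C_c(G))$ is strongly dense in the algebra of all bounded operators on $E$.

\noindent
(ii) Two representations are \emph{isometrically equivalent} if a surjective linear isometry intertwines them.

\noindent
(iii) As in \cite{Bek}, the \emph{$L_p$-dual} $\widehat G_{L_p}$ consists of the Naimark equivalence classes of completely irreducible isometric representations of $G$ on $L_p$-spaces.
\end{definition}

Bekka \cite{Bek} proved that, if $G$ is linear and $p\in(1,+\infty)$, $p\neq 2$, then every element of $\widehat G_{L_p}$ is induced from a unitary character of a parabolic subgroup. His proof rests on the theorem of Harish-Chandra and Godement that completely irreducible representations are admissible.

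Irreducible Banach representations need not be admissible. Soergel \cite{Soe} gave a counterexample for $\mathrm{SL}_2(\RR)$ by inducing from an operator without invariant subspaces. Monod \cite{Mon} did the same for automorphism groups of trees, including a (non-isometric) example on $L_1$. Operators without invariant subspaces have also been announced recently on $L_p$ for every $p\in(1,+\infty)$ \cite{MG}. We will show that isometric representations of $G$ on $L_p$-spaces are free of this pathology.

Let $Z$ be the centre of $G$, which may be infinite. We identify the Lie algebra $\mf g$ with its dual through the Killing form $\langle\cdot,\cdot\rangle$. Fix a Cartan involution $\theta$ and a corresponding Iwasawa decomposition $G=KAN$; thus $Z\subset K$ and $K/Z$ is compact. Let $P=MAN$ be the associated minimal parabolic subgroup. A parabolic subgroup $Q$ is \emph{standard} if it contains $P$. We write $Q=M_QA_QN_Q$ for its Langlands decomposition and set $\Delta_Q(q)=|\det \Ad(q)|_{\mf n_Q}|$.

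Let $H$ be an open subgroup of $Q$ containing $Z$; it has finite index in $Q$. For a unitary character $\chi$ of $H$, let $\pi(H,\chi,p)$ be the representation of $G$ by left translations on the space of measurable functions $f:G\to\CC$ with
$$
f(gh)=\chi(h)^{-1}\Delta_Q(h)^{-1/p}f(g)\quad (h\in H),\qquad
\|f\|^p=\int_{K/(K\cap H)}|f(k)|^p\,dk<\infty .
$$
This is an isometric representation on a space isometric to $L_p(G/H)$. For $H=Q$ these are the representations considered in \cite{Bek}.

\begin{thmx}\label{ThA}
Let $G$ be a connected semisimple Lie group and let $p\in[1,+\infty)$, $p\neq2$. Let $\pi$ be an irreducible isometric representation of $G$ on an $L_p$-space.
\begin{itemize}
\item[(i)] There are a parabolic subgroup $Q$, an open subgroup $H$ of $Q$ containing $Z$, and a unitary character $\chi$ of $H$ such that $\pi$ is isometrically equivalent to $\pi(H,\chi,p)$. The pair $(H,\chi)$ is unique up to conjugacy.
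\item[(ii)] If $G$ is linear, then $H=Q$.
\item[(iii)] The representation $\pi$ is admissible and completely irreducible.
\end{itemize}
\end{thmx}

So the two notions of irreducibility agree for isometric representations on $L_p$, as they do for unitary representations. Statement (ii) can fail for non-linear groups; see Section~\ref{S:Ex}.

Our substitute for admissibility is a statement valid on every Banach space. Call $\xi\in\mf g$ a \emph{frequency} of $\pi$ if there are positive numbers $t_k\to0$ and unit vectors $v_k$ such that
\begin{equation}\label{E:freq}
\|\pi(\exp t_kU)v_k-e^{i\langle\xi,U\rangle}v_k\|\longrightarrow0,
\end{equation}
uniformly for $U$ in compact subsets of $\mf g$. The frequencies form a closed subset $\Fr(\pi)$ of $\mf g$, which is a variant of Howe's wave front set \cite{How}.

\begin{thmx}\label{ThB}
Let $\pi$ be an irreducible isometric representation of a connected semisimple Lie group on a Banach space. For every $\xi\in\Fr(\pi)$, all eigenvalues of $\ad\xi$ are real.
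\end{thmx}

The difficulty is that $\pi$ is not assumed to have an infinitesimal character. We will construct a central projection of the regular representation which sends test functions to integrable functions, and use it to produce many integrable functions annihilated by $\pi$.

Our last result is a converse to Theorem~\ref{ThA}.

\begin{thmx}\label{ThC}
Let $G$ be a connected semisimple linear Lie group. There is a finite set $\mathcal E_G$ of rational numbers such that, for $p\in[1,+\infty)\setminus\mathcal E_G$, all the representations $\pi(Q,\chi,p)$ are irreducible. For such $p$, the pairs $(Q,\chi)$, with $Q$ a standard parabolic subgroup and $\chi$ a unitary character of $Q$, parametrize bijectively both $\widehat G_{L_p}$ and the set of isometric equivalence classes of irreducible isometric representations of $G$ on $L_p$-spaces.
\end{thmx}

Generic irreducibility of parabolic induction is well known (see \cite{SV}, \cite{Ren}). We include a proof, by classical methods, because we need one exceptional set for all $\chi$. Our set $\mathcal E_G$ is explicit but not minimal. Some exceptions are unavoidable, as the rank one results of \cite{Bek} show. For $p\in\mathcal E_G\setminus\{2\}$, Theorem~\ref{ThA} still applies, but we do not decide which $\pi(Q,\chi,p)$ are irreducible.

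Section~\ref{S:A} derives Theorem~\ref{ThA} from Theorem~\ref{ThB}. Theorems~\ref{ThB} and~\ref{ThC} are proved in Sections~\ref{S:B} and~\ref{S:C}. Section~\ref{S:Ex} deals with the universal cover of $\mathrm{SL}_3(\RR)$.

\section{Proof of Theorem~\ref{ThA}}\label{S:A}

Let $\pi$ be as in the theorem. It has a cyclic vector, so its space is separable, and we may take it to be $L_p(X,\mu)$ for a standard probability space $(X,\mu)$. Two lemmas used below are proved at the end of the section.

\step{First} We begin, as in \cite{Bek}, by describing $\pi$ in terms of an action on $X$.

By the Banach--Lamperti theorem \cite{Lam}, which includes the case $p=1$, each $\pi(g)$ is a weighted composition operator. It therefore defines a nonsingular automorphism of $X\times\mathbf S^1$ which commutes with rotations and depends continuously on $g$. Apply Mackey's point realization theorem \cite{Mac} to the resulting action of $G\times\mathbf S^1$ on the measure algebra. We obtain a nonsingular Borel action of $G$ on $X$ and a strict Borel cocycle $c:G\times X\to\mathbf S^1$ such that
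\begin{equation}\label{E:spatial}
\pi(g)f(x)=c(g,g^{-1}x)\Big(\frac{dg_*\mu}{d\mu}(x)\Big)^{1/p}f(g^{-1}x).
\end{equation}
We may assume that $X$ is an invariant Borel subset of a compact metric $G$-space $\overline X$ \cite[Theorem 2.1.19]{Zim}. We will freely discard invariant null sets.

The following facts hold for any irreducible representation $\pi$ of the form \eqref{E:spatial} of a second countable Lie group $G$.
\begin{itemize}
\item[(a)] The action is ergodic, because an invariant subset defines an invariant subspace.
\item[(b)] Suppose there is an equivariant Borel map $X\to G/G'$, with $G'$ closed, and let $Y$ be the fibre over the base point. Then $X=G\times_{G'}Y$ is induced from a nonsingular action of $G'$ on $Y$ \cite[\S2]{Zim78}. Accordingly, $\pi$ is isometrically equivalent to the $L_p$-induced representation $\Ind_{G'}^G\sigma$, where $\sigma$ acts on $L_p(Y)$ by \eqref{E:spatial} with the restricted cocycle. Since invariant subspaces can be induced, $\sigma$ is irreducible.
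\item[(c)] Central elements act by scalars (Lemma~\ref{L:Schur}), so each of them fixes almost every point. As stabilizers are closed and the centre is separable, almost every point is fixed by the whole centre.
\end{itemize}

\step{Second} Let $\mf h_x$ be the Lie algebra of the stabilizer of $x$. We claim that
$$\mf h_x^\perp\subset\Fr(\pi)\qquad\text{for almost every }x\in X.$$
(For unitary representations on homogeneous spaces, compare \cite{HHO}.)

Let $\mathcal U$ be the dense invariant subspace of $C^1$-vectors for the action of $G$ on $C(\overline X,\RR)$. For $u\in\mathcal U$, define a continuous map $\nabla u:\overline X\to\mf g$ by
$$\langle\nabla u(x),U\rangle=\frac{d}{dt}\Big|_{t=0}u(\exp(-tU)x).$$
Let $f\in L_p(X,\mu)$ be a unit vector and put $v_t=e^{iu/t}f$. By \eqref{E:spatial}, for $\xi\in\mf g$,
$$
\lim_{t\to0}\|\pi(\exp tU)v_t-e^{i\langle\xi,U\rangle}v_t\|
=\|(e^{i\langle\nabla u,U\rangle}-e^{i\langle\xi,U\rangle})f\|,
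$$
uniformly for bounded $U$. Taking $f$ supported where $\nabla u$ is close to $\xi$, we see that $\Fr(\pi)$ contains the essential range of $\nabla u$. The space $C(\overline X,\mf g)$ is separable and $\Fr(\pi)$ is closed. Hence, for almost every $x$, the subspace $\{\nabla u(x):u\in\mathcal U\}$ lies in $\Fr(\pi)$.

This subspace is orthogonal to $\mf h_x$. Conversely, let $U$ be orthogonal to it. Applying this to the translates of $u$ by $\exp tU$, we find that $t\mapsto u(\exp(-tU)x)$ is constant for all $u\in\mathcal U$, so $U\in\mf h_x$. The subspace is therefore $\mf h_x^\perp$. This proves the claim, and shows also that $x\mapsto\mf h_x$ is Borel.

\step{Third} We claim that $\pi=\Ind_Q^G\sigma$ as in (b) for a standard parabolic subgroup $Q$, with $\mf h_y+\mf h_y^\perp=\mf q$ and $\mf n_Q\subset\mf h_y$ for all $y$ in the fibre $Y$.

Indeed, by the second step and Theorem~\ref{ThB}, Lemma~\ref{L:Lie} applies to $\mf h_x$ for almost every $x$. Thus $x\mapsto\mf h_x+\mf h_x^\perp$ is an equivariant Borel map to the set of parabolic subalgebras. These form finitely many conjugacy classes. By ergodicity the map takes its values in one class $G/Q$, and (b) applies.

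We now write $L=M_QA_Q$, $\mf n=\mf n_Q$ and $\overline{\mf n}=\theta\mf n$, so that $\mf g=\overline{\mf n}\oplus\mf l\oplus\mf n$.

\step{Fourth} We claim that $\sigma$ is trivial on $N_Q$.

Since $N_Q$ fixes every $y\in Y$, the map $c(\cdot,y)$ is a character of $N_Q$. So
$$\sigma(\exp U)f(y)=e^{i\psi_y(U)}f(y)\qquad(U\in\mf n),$$
where $\psi_y\in\mf n^*$ vanishes on $[\mf n,\mf n]$. Suppose that the essential range of $y\mapsto\psi_y$ contains some $\psi\neq0$. Let $\xi_-\in\overline{\mf n}$ represent $\psi$, and put $\xi=\xi_-+\theta\xi_-$. Then $\xi$ is orthogonal to $\mf l$ and restricts to $\psi$ on $\mf n$. It is a non-zero element of $\mf k$, so $\ad\xi$ has a non-real eigenvalue. We will contradict Theorem~\ref{ThB} by showing that $\xi\in\Fr(\pi)$.

In the grading of $\mf g$ defined by $\mf q$, the algebra $\mf n$ is generated by its part of degree one. So, for $t>0$, there is $a_t\in A_Q$ which acts on $\mf n/[\mf n,\mf n]$ by the scalar $t$. It commutes with $L$, and
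$$\sigma(\exp tU)\sigma(a_t)f=\sigma(a_t)\big(e^{i\psi_\bullet(U)}f\big)\qquad(U\in\mf n).$$
Realize $\pi$ on functions $v:G\to L_p(Y)$ with $v(gq)=\Delta_Q(q)^{-1/p}\sigma(q)^{-1}v(g)$, the norm being computed on $\exp\overline{\mf n}$. For $f\in L_p(Y)$ and $\phi\in C_c(\overline{\mf n})$, both of $L_p$-norm one, define a unit vector $v_t$ by
$$v_t(\exp tV)=t^{-(\dim\mf n)/p}\,\phi(V)e^{-i\langle\xi,V\rangle}\sigma(a_t)f\qquad(V\in\overline{\mf n}).$$
For bounded $V\in\overline{\mf n}$ and bounded $U=U_-+U_0+U_+\in\overline{\mf n}\oplus\mf l\oplus\mf n$, we have
$$\exp(-tU)\exp(tV)=\exp(tV')\exp(-tU_0')\exp(-tU_+'),$$
where $(V',U_0',U_+')=(V-U_-,U_0,U_+)+O(t)$. The support of $\pi(\exp tU)v_t$ also stays bounded in the variable $V$. Consequently
$$
\lim_{t\to0}\|\pi(\exp tU)v_t-e^{i\langle\xi,U\rangle}v_t\|
=\big\|\phi(\cdot-U_-)\otimes e^{i(\psi_\bullet-\psi)(U_+)}f-\phi\otimes f\big\|_p,
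$$
uniformly for bounded $U$. On a given compact set of $U$, the right side is arbitrarily small if $\phi$ is almost translation invariant and $f$ is supported where $\psi_y$ is close to $\psi$. Hence $\xi\in\Fr(\pi)$, and the claim follows.

\step{Fifth} We claim that $L$ acts transitively on $Y$.

By the fourth step, $\sigma|_L$ is irreducible. The group $\Ad(L)$ lies in the connected complex group with Lie algebra $\mf l_\CC$. So it fixes the centre $\mf z$ of $\mf l$ pointwise and preserves every ideal of $\mf l$. By (c), we may assume that $Z\exp\mf z$ acts trivially on $Y$. Lemma~\ref{L:Lie}(ii) then gives
$$\mf h_y\cap\mf l=\mf k_1\oplus\mf s',$$
where $\mf l=\mf s\oplus\mf s'$ is a sum of ideals, $\mf s$ is semisimple, and $\mf k_1$ is a maximal compactly embedded subalgebra of $\mf s$.

Such subalgebras are self-normalizing in $\mf l$ and form finitely many $L$-conjugacy classes. By (a) and (b), we have $Y=L\times_{L'}Y'$, where $L'$ is the normalizer of one of them and acts ergodically on $Y'$. The subgroup $Z(L')^0$ acts trivially on $Y'$. It has finite index in $L'$, since $\Ad(L')$ has finite index in a real algebraic group. So $Y'$ is a single finite orbit, up to a null set.

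\step{Sixth} We claim that $\mf s=0$.

Suppose not. Let $S$ and $K_1$ be the analytic subgroups with Lie algebras $\mf s$ and $\mf k_1$. By the fifth step, $\sigma$ acts on the $L_p$-sections of a homogeneous line bundle over the manifold $Y$. The $S$-orbit of the base point is open and closed. It is the symmetric space $S/K_1$, which has positive dimension. The Casimir element of $\mf s$ defines an elliptic operator $\Omega_S$ of order two on sections, which commutes with $L$.

Let $S=N_1A_1K_1$ be an Iwasawa decomposition, with half-sum of positive roots $\rho_1$. For a unitary character $\chi_1$ of $K_1$, put
$$b(nak)=a^{\rho_1}\chi_1(k)^{-1},\qquad \varphi(g)=\int_{K_1/Z(S)}\chi_1(k)b(kg)\,dk .$$
The function $b$ transforms on the left by a character of a minimal parabolic subgroup of $S$. It is therefore an eigenfunction of the Casimir element, and so is $\varphi$, with some eigenvalue $\gamma$. Moreover $\varphi(e)=1$, $\varphi(gk)=\chi_1(k)^{-1}\varphi(g)$, and $|\varphi|$ is bounded by Harish-Chandra's function $\Xi$. The latter belongs to $L_q(S/K_1)$ for $2<q\leq\infty$ (see \cite[4.5.3]{Wal}).

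If $p>2$, take for $\chi_1$ the character which defines our line bundle over $S/K_1$, and extend $\varphi$ by zero to $Y$. The $L_p$-sections $f$ with $\Omega_Sf=\gamma f$ in the sense of distributions form a proper closed invariant subspace containing $\varphi$.

If $p<2$, take the conjugate character. Then $\varphi$ defines a non-zero continuous linear form on the $L_p$-sections. It vanishes on $(\Omega_S-\gamma)f$ for all smooth compactly supported sections $f$. The closure of the set of these $(\Omega_S-\gamma)f$ is thus a non-zero proper invariant subspace.

In both cases $\sigma$ is reducible, a contradiction.

\step{Seventh} We finish the proof of (i).

We now know that $X=G/H$, where $Z\subset H\subset Q$ and $\mf h=\mf q$. By (b), $\pi$ is isometrically equivalent to $\pi(H,\chi,p)$ for $\chi=c(\cdot,eH)|_H$.

Let $T$ be an isometric equivalence from $\pi(H,\chi,p)$ to $\pi(H',\chi',p)$. By the Banach--Lamperti theorem, conjugation by $T$ is an equivariant isomorphism between the multiplication algebras $L_\infty(G/H)$ and $L_\infty(G/H')$. It matches their $G$-continuous elements, which are the continuous functions on these compact spaces. So it comes from an equivariant homeomorphism. After a conjugation we may assume that $H=H'$ and that $T$ is multiplication by a function $u$ on $G$ with $u(gh)=u(g)\chi(h)/\chi'(h)$. As $T$ intertwines, $u$ is essentially constant, and $\chi=\chi'$.

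\step{Eighth} It remains to prove (ii) and (iii).

The representation $\sigma=\Ind_H^Q\chi$ is irreducible of dimension $[Q:H]$. The group $\Ad(Q)$ lies in the connected complex group with Lie algebra $\mf q_\CC$, so it acts trivially on $\mf q/[\mf q,\mf q]$. Hence $\sigma(Q^0)$ consists of scalars. If $G$ is linear, then $M=\Gamma M^0$ for the abelian group $\Gamma=K\cap\exp i\mf a$ \cite[Theorem 7.53]{Kna}, and $Q=MQ^0=\Gamma Q^0$. So $\sigma(Q)$ is abelian and $H=Q$.

In general $\pi|_K$ is induced from a character of $K\cap H$, so $\pi$ is admissible. Let $e_0$ be the projection onto a finite sum of $K$-isotypic components. The subalgebra $e_0\pi(C_c(G))e_0$ of $\pi(C_c(G))$ acts irreducibly on the range of $e_0$. By Burnside's theorem it is the full matrix algebra. Any finite linearly independent family of vectors remains independent under some $e_0$, and $K$-finite vectors are dense. So $\pi(C_c(G))$ is strongly dense. \qed

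\vskip.2cm
We turn to the two lemmas. The first is classical (see \cite{God}).

\begin{lemma}\label{L:Schur}
A surjective linear isometry $T$ which commutes with an irreducible Banach representation of a group is a scalar.
\end{lemma}

\begin{proof}
If $u$ is an absolutely convergent Fourier series, then $u(T)$ commutes with the representation, so it is zero or injective. It is not zero if $u$ is non-zero at some point of the spectrum of $T$. If the spectrum had two points, we could find such $u_1,u_2$ with $u_1u_2=0$, which is absurd. So the spectrum is one point, and $T$ is a scalar by Gelfand's theorem on invertible isometries.
\end{proof}

\begin{lemma}\label{L:Lie}
Let $\mf h$ be a subalgebra of $\mf g$ such that $\ad\xi$ has only real eigenvalues for every $\xi\in\mf h^\perp$.
\begin{itemize}
\item[(i)] The space $\mf q=\mf h+\mf h^\perp$ is a parabolic subalgebra with nilradical $\mf h\cap\mf h^\perp$.
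\item[(ii)] Assume that $\mf q$ is standard, with Levi factor $\mf l$, and that $\mf h$ contains the centre of $\mf l$. Then $\mf l=\mf s\oplus\mf s'$ and $\mf h\cap\mf l=\mf k_1\oplus\mf s'$, where $\mf s,\mf s'$ are ideals, $\mf s$ is zero or non-compact semisimple, and $\mf k_1$ is a maximal compactly embedded subalgebra of $\mf s$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The number $\langle\xi,\xi\rangle$ is the sum of the squares of the eigenvalues of $\ad\xi$. So the Killing form is positive semidefinite on $\mf h^\perp$, and its radical $\mf u=\mf h\cap\mf h^\perp$ consists of nilpotent elements. Also $\mf u$ is an ideal of $\mf h$. For $U\in\mf u$, the map induced by $\ad U$ on the Euclidean space $\mf h^\perp/\mf u$ is skew-symmetric and nilpotent, hence zero. Thus $\mf q=\mf u^\perp$ normalizes $\mf u$. By invariance of the Killing form, $\mf q$ is a subalgebra.

By Engel's theorem $\mf u_\CC$ lies in a Borel subalgebra $\mf b$. Being spanned by nilpotent elements, it lies in $[\mf b,\mf b]$. So $\mf q_\CC\supset\mf b$, and $\mf q$ is parabolic with nilradical $\mf q^\perp=\mf u$.

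(ii) By (i), $\mf l$ is the orthogonal direct sum of $\mf h'=\mf h\cap\mf l$ and $\mf v=\mf h^\perp\cap\mf l$, and the Killing form is positive definite on $\mf v$. The subalgebra $\mf s$ generated by $\mf v$ is normalized by $\mf h'$ and $\mf v$, so it is an ideal of $\mf l$. Since $\mf v$ is orthogonal to the centre, $\mf s\subset[\mf l,\mf l]$ is semisimple. The complementary ideal $\mf s'$ is orthogonal to $\mf v$ and therefore lies in $\mf h'$.

Put $\mf k_1=\mf h'\cap\mf s$, so that $\mf s=\mf k_1\oplus\mf v$. The group generated by $\exp\ad\mf k_1$ acts orthogonally on $\mf v$, hence boundedly on $\mf s$. So $\mf k_1$ is contained in a conjugate $\mf k_2$ of $\mf k\cap\mf s$ in $\mf s$. The Killing form is negative definite on $\mf k_2$, whence $\mf k_2\cap\mf v=0$ and $\mf k_2=\mf k_1$. If $\mf s\neq0$, then $\mf v\neq0$ and $\mf s$ is non-compact.
\end{proof}

\section{Proof of Theorem~\ref{ThB}}\label{S:B}

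We may assume $\mf g\neq0$. By Lemma~\ref{L:Schur}, $\pi$ has a unitary central character $\zeta$. Let $\HH$ be the Hilbert space of functions on $G$ with $f(gz)=\zeta(z)^{-1}f(g)$ for $z\in Z$ which are square integrable modulo $Z$. Let $R$ be the right regular representation on $\HH$. If $f\in\HH$ is integrable modulo $Z$, put
$$\pi(f)=\int_{G/Z}f(g)\pi(g)\,dg,\qquad\text{so that}\quad\|\pi(f)\|\leq\|f\|_1 .$$

Let $\Phi$ be the root system of $\mf g_\CC$ with respect to a Cartan subalgebra $\mf c$, let $n=|\Phi|$, and let $\mf c^*_\RR$ be the real span of $\Phi$. We identify the centre $\mathcal Z$ of the enveloping algebra with the algebra of Weyl group invariant polynomials on $\mf c^*$. We need two known results.

The first is the Plancherel theorem (\cite{HC}; see \cite{Wol}, \cite{HW} for infinite centre). It gives a decomposition
$$\HH=\int^\oplus\HH_b\,db,$$
in which $\HH_b$ is a multiple of a representation unitarily induced from $\tau\otimes e^{i\nu}$ on a cuspidal parabolic subgroup $M'A'N'$, with $\tau$ in the relative discrete series of $M'$. Let $\Lambda$ be the Harish-Chandra parameter of $\tau$. After transport to $\mf c$, the infinitesimal character of $\HH_b$ is
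$$\lambda_b=\Lambda+i\nu,\qquad\Lambda,\nu\in\mf c_\RR^* .$$
We only use the following properties.
\begin{itemize}
\item[(P1)] There is an orthogonal involution $\vartheta$ preserving $\Phi$ with $\vartheta\Lambda=\Lambda$ and $\vartheta\nu=-\nu$.
\item[(P2)] The parameters $\Lambda$ lie in finitely many cosets of $\ZZ\Phi$.
\item[(P3)] The parameter $\Lambda$ is bounded on the set of $b$ for which $\HH_b$ contains a given $K$-type.
\end{itemize}
In (P1), $\vartheta$ is the action of $\theta$ on the Cartan subalgebra $\mf t'\oplus\mf a'$. For (P2), there are finitely many such Cartan subalgebras to consider. Since the central character is fixed, two parameters for the same one differ, modulo $\ZZ\Phi$, by a weight of the torus $\Ad(\exp\mf t')$. These weights are generated by the $(\alpha+\vartheta\alpha)/2$, $\alpha\in\Phi$. For (P3), the $K$-types do not depend on $\nu$. For $\nu=0$, unitarity shows that the Casimir eigenvalue $|\Lambda|^2-|\rho|^2$ is at most the Casimir eigenvalue of any $K$-type which occurs.

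The second result is due to Kostant \cite[Theorem 5.1]{Kos}. Let $W$ be a $\mf g$-module with infinitesimal character $\lambda$, and let $F$ be a finite dimensional module with weights $\mu_1,\dots,\mu_d$, counted with multiplicity. Then, for every $z\in\mathcal Z$,
\begin{equation}\label{E:Kostant}
\prod_{i=1}^d\big(z-z(\lambda+\mu_i)\big)=0\qquad\text{on }W\otimes F .
\end{equation}

We take for $F$ a tensor power of the complexified adjoint representation, and let $\omega(g)$ be the Hilbert--Schmidt norm of $F(g^{-1})$. Then $\omega\geq1$. We choose the power so large that $1/\omega$ is integrable on $G/Z$. The weights $\mu_i$ lie in $\ZZ\Phi$, and $0$ is one of them.

\step{First} We exhibit a gap in the set of all $\lambda_b+\mu_i$.

For $\lambda\in\mf c^*$, put $y(\lambda)=(\langle\lambda,\alpha\rangle)_{\alpha\in\Phi}\in\CC^\Phi$. Let $\mathcal Y_b$ be the finite set of points obtained from the $y(\lambda_b+\mu_i)$ by permuting coordinates. For $y\in\CC^\Phi$ and a non-empty proper subset $I$ of $\Phi$, set
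$$y_I=\frac1{|I|(n-|I|)}\sum_{\alpha\in I}y_\alpha,\qquad\kappa(y)=\max_I\re y_I .$$
The function $\kappa$ is symmetric and $1$-Lipschitz for the supremum norm. On $\mathcal Y_b$ we have $|\re y_\alpha|\leq(n-1)\kappa(y)$, because $\Phi=-\Phi$. Let $\kappa_0=\max_{i,\alpha}|\langle\mu_i,\alpha\rangle|$.

We claim that there is a closed discrete set $\mathcal R\subset\RR$ such that, for all $b$ and all $y\in\mathcal Y_b$,
\begin{equation}\label{E:gap}
\kappa(y)\in\mathcal R,\qquad\text{and}\qquad\kappa(y)>\kappa_0\ \Longrightarrow\ y_I=\kappa(y)\text{ for some }I .
\end{equation}

The first assertion follows from (P2), as inner products of roots are rational. For the second, let $y=y(\lambda_b+\mu_i)$, $x=\re y$ and $\kappa=\kappa(y)>\kappa_0$. Choose $I$ with $x_I=\kappa$, and let $k=|I|$. The inequality $\sum_{\alpha\in J}x_\alpha\leq\kappa|J|(n-|J|)$ holds for all $J\subset\Phi$, including $J=\emptyset$ and $J=\Phi$, with equality for $J=I$. Applying it to $I\setminus\{\alpha\}$ and to $I\cup\{\beta\}$ gives
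$$x_\alpha\geq\kappa(n-2k+1)\quad(\alpha\in I),\qquad x_\beta\leq\kappa(n-2k-1)\quad(\beta\notin I).$$
So $x_\alpha-x_\beta\geq2\kappa>2\kappa_0$. On the other hand $|x_{\vartheta\alpha}-x_\alpha|\leq2\kappa_0$ by (P1). Hence $\vartheta I=I$. Since $\im y_{\vartheta\alpha}=-\im y_\alpha$, the number $y_I$ is real, and \eqref{E:gap} is proved.

Fix a $K$-type $\delta$ occurring in $\pi$. By (P3), we can choose $s_0>\kappa_0$ outside $\mathcal R$ such that $\kappa(y(\lambda_b))<s_0$ whenever $\HH_b$ contains the contragredient $\check\delta$. Let $\varepsilon>0$ be the distance from $s_0$ to $\mathcal R$. Let $\Pi$ be the orthogonal projection of $\HH$ onto the integral of the $\HH_b$ with $\kappa(y(\lambda_b))<s_0$.

\step{Second} We set up a functional calculus on $\HH_b^\infty\otimes F$.

Let $\mathbf e=(\mathbf e_1,\dots,\mathbf e_n):\CC^\Phi\to\CC^n$ be given by the elementary symmetric functions, and define $z_j\in\mathcal Z$ by $z_j(\lambda)=\mathbf e_j(y(\lambda))$. Write $D_j$ for the action of $z_j$ on the tensor products $\HH^\infty\otimes F$ and $\HH_b^\infty\otimes F$. On the latter, \eqref{E:Kostant} shows that $D=(D_1,\dots,D_n)$ generates a commutative algebra of dimension at most $d^n$. Applying \eqref{E:Kostant} to polynomials in the $z_j$, we see that the joint spectrum of $D$ lies in $\mathbf e(\mathcal Y_b)$.

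Let $\mathcal O_b$ be the open $\varepsilon$-neighbourhood of $\mathcal Y_b$ for the supremum norm. A symmetric holomorphic function $m$ on $\mathcal O_b$ has the form $\widetilde m\circ\mathbf e$, with $\widetilde m$ holomorphic on $\mathbf e(\mathcal O_b)$. Put $m[D]=\widetilde m(D)$. We claim that
\begin{equation}\label{E:calc}
m[D]=\sum_{k\in\{0,\dots,d-1\}^n}c_kD^k,\qquad|c_k|\leq C(1+|\lambda_b|)^C\sup_{\mathcal O_b}|m|,
\end{equation}
with $C$ independent of $b$ and $m$.

Indeed, apply Rouch\'e's theorem to $\prod_\alpha(s-y_\alpha)$ on the union of the discs of radius $\varepsilon/2n$ about its roots. It shows that $\mathbf e(\mathcal O_b)$ contains the closed polydisc of radius $r=c(1+|\lambda_b|)^{-n}$ about each point of $\mathbf e(\mathcal Y_b)$, for a constant $c>0$. Let $q_j(s)=\prod_i(s-z_j(\lambda_b+\mu_i))$, and let $O_j$ be the union of the discs of radius $r/2d$ about the roots of $q_j$. The components of $O_j$ have diameter at most $r$. So $m[D]$ is the sum of the Cauchy integrals
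$$\frac1{(2\pi i)^n}\oint\cdots\oint\widetilde m(s_1,\dots,s_n)\prod_j(s_j-D_j)^{-1}\,ds_1\cdots ds_n$$
attached to those components of $O_1\times\dots\times O_n$ which meet $\mathbf e(\mathcal Y_b)$. Since $q_j(D_j)=0$, the operator $q_j(s)(s-D_j)^{-1}$ is a polynomial of degree less than $d$ in $D_j$, with coefficients polynomial in $s$ and $\lambda_b$. On the contours, $|q_j|\geq(r/2d)^d$. This gives \eqref{E:calc}.

\step{Third} Let $\HH_\omega=\{f\in\HH:\|\omega f\|_2<\infty\}$. Right translation is a continuous representation on this space; let $\|\cdot\|_{\omega,l}$ be the norm on its $C^l$-vectors. We claim that there are $C$ and $l$ such that
\begin{equation}\label{E:weight}
\|\omega\,\Pi f\|_2\leq C\|f\|_{\omega,l}\qquad\text{for all $C^l$-vectors }f\in\HH_\omega .
\end{equation}

The $K$-finite analytic vectors are dense in the Banach representation on $C^l$-vectors, by \cite{Nel} and projection onto $K$-types. By Fatou's lemma it suffices to treat such a vector $f$, with $C$ and $l$ independent of $f$.

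Fix $v\in F$ and put $Jf(g)=f(g)F(g^{-1})v$. The map $J:\HH_\omega\to\HH\otimes F$ is bounded and intertwines $R$ with $R\otimes F$. Let $w=Jf$. Let $m_\infty$ be the indicator function of $\{\kappa<s_0\}$. By the choice of $\varepsilon$, it is locally constant on every $\mathcal O_b$. Each $D^k$ is a fixed matrix of left invariant differential operators, and $|\lambda|\leq C(1+\sum_j|z_j(\lambda)|)$. So \eqref{E:calc}, applied in each fibre, gives
$$\|m_\infty[D]w\|\leq C\|f\|_{\omega,l},$$
with $C$ and $l$ independent of $f$. Letting $v$ run through an orthonormal basis, we see that \eqref{E:weight} follows from the identity
\begin{equation}\label{E:consist}
J\Pi f=m_\infty[D]Jf
\end{equation}
between locally square integrable functions. We prove \eqref{E:consist} by analytic continuation. In this argument the constants may depend on $f$.

The vector $f$ and the coordinates of the vectors $D^kw$ are $K$-finite analytic vectors of $\HH$. By (P3), they are supported on a set of $b$ on which $\Lambda$ is bounded. We restrict attention to these $b$, and choose $s_1$ with $\kappa\leq s_1$ on the corresponding sets $\mathcal Y_b$. An analytic vector $u$ satisfies $\|\Omega^ju\|\leq C^{j+1}(2j)!$, where the Casimir element $\Omega$ acts on $\HH_b$ by $|\Lambda|^2-|\nu|^2-|\rho|^2$. Hence, for some $c>0$,
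\begin{equation}\label{E:moment}
\int e^{c|\lambda_b|}\Big(\|f_b\|^2+\sum_{k\in\{0,\dots,d-1\}^n}\|D^kw_b\|^2\Big)\,db<\infty .
\end{equation}

For $t\in\CC$, consider the symmetric entire function
$$m_t(y)=\prod_I\ \prod_{s\in\mathcal R\cap(s_0,s_1]}\big(1-e^{t(y_I-s)}\big)^{d^n},$$
and put $f_t=(m_t(y(\lambda_b))f_b)_b$ and $w_t=(m_t[D]w_b)_b$. On $\mathcal O_b$ we have
$$|m_t|\leq C\exp\big(C|t|+C|\im t|\,|\lambda_b|\big).$$
By \eqref{E:calc} and \eqref{E:moment}, the maps $t\mapsto f_t\in\HH$ and $t\mapsto w_t\in\HH\otimes F$ are therefore holomorphic in a strip around the real axis. The derivatives of $m_t$ at $t=0$ are symmetric polynomials in $y$. So corresponding derivatives of $f_t$ and $w_t$ at $0$ have the form $R(z)f$ and $(R\otimes F)(z)w$, with the same $z\in\mathcal Z$. As $J$ intertwines, $Jf_t$ and $w_t$ have the same Taylor series, as functions with values in $L_{2,\mathrm{loc}}$. Thus
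$$Jf_t=w_t\qquad\text{for all }t\in\RR .$$

By \eqref{E:gap}, $(1-m_\infty)m_t$ is the $d^n$-th power of a symmetric holomorphic function on $\mathcal O_b$ which vanishes on $\mathcal Y_b$. Such a function gives a nilpotent element of an algebra of dimension at most $d^n$. So $((1-m_\infty)m_t)[D]=0$, and
$$m_t[D]-m_\infty[D]=\big(m_\infty(m_t-1)\big)[D].$$
Where $m_\infty\neq0$, we have $\re(y_I-s)\leq-\varepsilon$ in every factor of $m_t$. Hence $|m_\infty(m_t-1)|\leq Ce^{-\varepsilon t}$ for $t\geq0$. By \eqref{E:calc}, $w_t\to m_\infty[D]w$ as $t\to+\infty$, both fibrewise and in norm. Likewise $f_t\to\Pi f$, because $y(\lambda_b)\in\mathcal Y_b$. This proves \eqref{E:consist} and \eqref{E:weight}.

(The functions $m_t$ are multipliers of the kind introduced by Arthur \cite{Art}. Multipliers are used to isolate parts of a spectrum in \cite{BLZZ}.)

\step{Fourth} We claim that every smooth $f\in\HH$ with compact support modulo $Z$ satisfies
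\begin{equation}\label{E:key}
\|\pi(f)\|\leq C\,\|\Pi f\|_2^{1/2}\,\|f\|_{\omega,l}^{1/2}.
\end{equation}

Two applications of the Cauchy--Schwarz inequality give
$$\|\Pi f\|_1\leq\|1/\omega\|_1^{1/2}\,\|\Pi f\|_2^{1/2}\,\|\omega\,\Pi f\|_2^{1/2}.$$
In view of \eqref{E:weight}, it suffices to show that the integrable function $f'=f-\Pi f$ satisfies $\pi(f')=0$. Let $e_\delta$ be the projection onto the $\delta$-isotypic component of $\pi$. For $g\in G$ we have $\pi(f')\pi(g)e_\delta=\pi(f'')$, where $f''$ is the $\check\delta$-component of $R(g^{-1})f'$. The invariant subspace $(1-\Pi)\HH$ does not contain $\check\delta$, so $f''=0$. By irreducibility, the ranges of the operators $\pi(g)e_\delta$ span a dense subspace. Hence $\pi(f')=0$.

\step{Fifth} Suppose that $\ad\xi$ has a non-real eigenvalue. We apply \eqref{E:key} to wave packets with frequency near $\xi$, in the spirit of \cite{NV}.

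Choose $c>0$ and a compact neighbourhood $B$ of $\xi$ such that, for each $\eta\in B$, some eigenvalue of $\ad\eta$ has imaginary part greater than $c$. Fix $\phi\in C_c^\infty(\mf g)$ with $\phi(0)=1$. For small $r>0$, define $f_{r,\eta}\in\HH$, supported near $Z$, by
$$f_{r,\eta}(z\exp U)=\zeta(z)^{-1}\phi(U/r)\,e^{-i\langle\eta,U\rangle/r^2}.$$
We claim that, for every $k$ and uniformly in $\eta\in B$,
\begin{equation}\label{E:packet}
\|\pi(f_{r,\eta})\|=O(r^k)\qquad(r\to0).
\end{equation}

Let $y^\eta\in\CC^\Phi$ list the eigenvalues of $-i\ad\eta$, with $\dim\mf c$ zeros omitted. The differential operator $R(z_j)$ has order at most $j$, and its symbol of order $j$ at the identity takes the value $\mathbf e_j(y^\eta)$ at $-i\eta$. Conjugate $r^{2j}R(z_j)$ by the oscillating factor and use the variable $U/r$. The result is $\mathbf e_j(y^\eta)$ plus $r$ times a differential operator whose coefficients, with all their derivatives, are bounded on the support of $\phi$, uniformly in $r$ and $\eta$. Therefore
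$$\big\|\big(r^{2j}R(z_j)-\mathbf e_j(y^\eta)\big)^kf_{r,\eta}\big\|_2=O(r^k).$$

On $\HH_b$, the operator $r^{2j}R(z_j)$ is the scalar $\mathbf e_j(r^2y(\lambda_b))$. On the range of $\Pi$, the real part of $y(\lambda_b)$ is bounded. So, for small $r$, the point $\mathbf e(r^2y(\lambda_b))$ lies in
$$\{\mathbf e(y):|\re y_\alpha|\leq c\text{ for all }\alpha\}.$$
This set is closed, because $\mathbf e$ is proper. It does not meet the compact set $\{\mathbf e(y^\eta):\eta\in B\}$, and so has positive distance from it. It follows that $\|\Pi f_{r,\eta}\|_2=O(r^k)$ for all $k$. Since $\|f_{r,\eta}\|_{\omega,l}=O(r^{-2l})$, the estimate \eqref{E:packet} follows from \eqref{E:key}.

\step{Sixth} We claim that $\xi\notin\Fr(\pi)$.

Take $a\in C_c^\infty(\mf g)$ supported in $B$ with $a(\xi)=1$, and let $\widehat a(U)=\int a(\eta)e^{-i\langle\eta,U\rangle}d\eta$. Let $\jmath$ be the density of Haar measure in exponential coordinates, with $\jmath(0)=1$. The operator
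$$T_r=r^{-2\dim\mf g}\int a(\eta)\pi(f_{r,\eta})\,d\eta=\int_{\mf g}\widehat a(U)\phi(rU)\jmath(r^2U)\,\pi(\exp r^2U)\,dU$$
tends to $0$ in norm, by \eqref{E:packet}. Suppose that \eqref{E:freq} holds, and let $r_k=t_k^{1/2}$. By dominated convergence,
$$\Big\|T_{r_k}v_k-\Big(\int\widehat a(U)e^{i\langle\xi,U\rangle}dU\Big)v_k\Big\|\longrightarrow0 .$$
By Fourier inversion the integral is a non-zero multiple of $a(\xi)$. This contradiction proves Theorem~\ref{ThB}. \qed

\section{Proof of Theorem~\ref{ThC}}\label{S:C}

Let $G$ be linear. We take $\mf c=(\mf t\oplus\mf a)_\CC$, where $\mf t$ is a Cartan subalgebra of $\mf m$, and order $\Phi$ compatibly with the restricted roots. Real parts are taken with respect to $\mf c^*_\RR=i\mf t^*\oplus\mf a^*$.

Let $\mathcal L$ be one half of the weight lattice. It contains the components in $i\mf t^*$ and $\mf a^*$ of every integral weight. In particular it contains the restricted roots, the half-sum of the positive ones (with multiplicities), and, as $G$ is linear, the infinitesimal character $\Lambda_\tau$ of every irreducible representation $\tau$ of $M$.

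For a standard parabolic subgroup $Q$, let $\beta_Q\in\mf a^*$ be the sum of the roots in $\mf n_Q$. It is dominant, and $\langle\beta_Q,\alpha\rangle>0$ exactly for the roots $\alpha$ in $\mf n_Q$. Let $\mathcal B$ be the finite set of images of all the $\beta_Q$ under the automorphisms of $\Phi$. We define
$$\mathcal E_G=\{2\}\cup\{p\geq1:(\beta-\beta')/p\in\mathcal L\text{ for some distinct }\beta,\beta'\in\mathcal B\}.$$
This is a finite set of rational numbers. Assume $p\notin\mathcal E_G$. Taking $\beta'=s_\alpha\beta$, we obtain, for $\beta\in\mathcal B$, $\alpha\in\Phi$ and $\lambda\in\mf c^*$,
\begin{equation}\label{E:nonint}
\re\lambda\in\beta/p+\mathcal L\quad\text{and}\quad\langle\beta,\alpha\rangle\neq0\qquad\Longrightarrow\qquad\langle\lambda,\alpha^\vee\rangle\notin\ZZ .
\end{equation}

Fix $(Q,\chi)$. Let $I^\infty$ and $I_K$ be the spaces of smooth and of $K$-finite vectors of $\pi(Q,\chi,p)$. For these admissible representations, irreducibility and Naimark equivalence can be read off from $I_K$ \cite[4.5.5]{War}. We will use the Casselman--Wallach theorem, by which morphisms of Harish-Chandra modules extend continuously to the spaces of smooth vectors \cite[11.6.7]{Wal}.

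\step{First} Let $\ell\neq0$ be a continuous $N$-invariant linear form on $I^\infty$ with $\ell(a\cdot f)=a^\nu\ell(f)$ for $a\in A$. Assume $\re\nu\in\beta_{Q'}/p+\mathcal L$ for a standard parabolic subgroup $Q'$. We claim that $Q'=Q$ and that $\ell$ is a multiple of evaluation at $e$.

We follow Bruhat's method \cite{Bru}. The form $\ell$ is a distribution on $G/Q$ whose support is a union of cells $NwQ/Q$. Consider a cell which is open in the support. The top transversal symbol of $\ell$ along it is a non-zero $N$-invariant distribution section of a homogeneous vector bundle over the cell. It is therefore smooth and determined by its value at $wQ$. The weights of $A$ on that fibre show that $\re\nu$ differs from $w\beta_Q/p$ by an integral combination of restricted roots. Since $p\notin\mathcal E_G$, we get $w\beta_Q=\beta_{Q'}$. By dominance, $Q'=Q$ and the cell is the base point.

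So $\ell$ belongs to the space of distributions supported at the base point. This is the scalar generalized Verma module generated by evaluation at $e$. Its highest weight $\lambda$ satisfies $\re\lambda\in-\beta_Q/p+\mathcal L$. By \eqref{E:nonint}, $\langle\lambda+\rho,\alpha^\vee\rangle\notin\ZZ$ for all roots $\alpha$ in $\mf n_Q$, and this implies that the module is simple \cite[Theorem 9.12]{Hum}. Its only $\mf n_Q$-invariant vectors are then the multiples of the generator.

\step{Second} We claim that $I_K$ is irreducible.

Let $W$ be an irreducible quotient of $I_K$. By Casselman's subrepresentation theorem \cite[3.8.3]{Wal}, it embeds in a normalized principal series $\Ind_P^G(\tau\otimes e^\nu)$. Comparing infinitesimal characters gives $\re\nu\in\beta/p+\mathcal L$ for some $\beta$ in the Weyl group orbit of $\beta_Q$. The automorphism $-\theta$ of $\Phi$ fixes $\nu$. As $p\notin\mathcal E_G$, it fixes $\beta$, that is, $\beta\in\mf a^*$.

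Suppose that $\langle\beta,\alpha\rangle<0$ for a simple restricted root $\alpha$. Consider the principal series with parameters $(\tau,\nu)$ of the Levi subgroup of semisimple real rank one attached to $\alpha$. By \cite[Theorem 1.1]{SV}, a principal series of a linear group can be reducible only if some non-imaginary root is integral for its infinitesimal character $\Lambda_\tau+\nu$. For our Levi subgroup this is excluded by \eqref{E:nonint}. So this principal series is irreducible. It is then isomorphic to the one with parameters $(s_\alpha\tau,s_\alpha\nu)$, which has the same character. By induction in stages, we may replace $(\tau,\nu,\beta)$ by its image under $s_\alpha$. After finitely many such replacements $\beta$ is dominant, so that $\beta=\beta_Q$.

Extend $I_K\to W\to\Ind_P^G(\tau\otimes e^\nu)$ to smooth vectors. Compose it with evaluation at $e$ and with a suitable linear form on the space of $\tau$. We obtain a form $\ell$ as in the first step, which vanishes on the kernel of $I_K\to W$. So all elements of this kernel vanish at $e$. The kernel is $K$-invariant, hence zero.

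\step{Third} Suppose that $\pi(Q,\chi,p)$ and $\pi(Q',\chi',p)$ are Naimark equivalent. Their spaces of smooth vectors are then isomorphic. Evaluation at $e$ on the second space gives a form $\ell$ on $I^\infty$ which transforms under $Q'$ by $\chi'\Delta_{Q'}^{1/p}$. By the first step, $Q'=Q$ and $\ell$ is a multiple of evaluation at $e$, so $\chi'=\chi$. Together with Theorem~\ref{ThA}, this proves Theorem~\ref{ThC}. \qed

\section{An example: the universal cover of $\mathrm{SL}_3(\RR)$}\label{S:Ex}

Let $G$ be the universal cover of $\mathrm{SL}_3(\RR)$. Here $K=\mathrm{SU}(2)$, the group $M$ is the quaternion group of order $8$, and $Z=[M,M]$ has order $2$. Let $M_1\subset M$ be cyclic of order $4$ and let $\chi_1$ be a faithful character of $M_1$. Then $\tau=\Ind_{M_1}^M\chi_1$ is irreducible. The group $H=M_1AN$ has index $2$ in $P$. For $\lambda\in\mf a^*$, put $\chi_\lambda(man)=\chi_1(m)a^{i\lambda}$. The Harish-Chandra module of $\pi(H,\chi_\lambda,p)$ is that of
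$$\Ind_P^G(\tau\otimes e^\nu),\qquad\nu=i\lambda+\Big(\frac1p-\frac12\Big)\beta_P .$$

This principal series is irreducible for regular imaginary $\nu$ \cite{Bru}. In the compact picture the action of $\mf g$ is polynomial in $\nu$, so irreducibility amounts to countably many Zariski open conditions on $\nu$. Hence, for each $p\in[1,+\infty)$, the representation $\pi(H,\chi_\lambda,p)$ is irreducible for almost every $\lambda$.

The centre $Z$ acts non-trivially in $\pi(H,\chi_\lambda,p)$, whereas every character of a parabolic subgroup is trivial on $Z=[M,M]$. So this representation is not Naimark equivalent to any $\pi(Q,\chi,p)$ with $Q$ parabolic. The finite index subgroups in Theorem~\ref{ThA}(i) are therefore needed.

\end{document}
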